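\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathcal I}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\conv}{conv}

\title[Genus of Tropical Intersections and Euler's Relation]{The Genus of Tropical Intersection Curves and Euler's Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_1,\dots,P_{n-1}$ be full-dimensional lattice polytopes in $\R^n$. Steffens and Theobald proved that the tropical genus of these polytopes, which is given by mixed volumes, agrees with their toric genus, which is given by interior lattice points of Minkowski sums. Their proof and its later simplification rest on Ehrhart theory. We give a short proof that does without it. Euler's relation distributes the toric genus over the vertices and edges of a tropical curve, and each contribution is read off from a half-open parallelepiped.
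\end{abstract}

\maketitle

\section{Introduction}
Many invariants of an algebraic variety can be recovered from a polyhedral complex, its tropical counterpart (see, e.g., \cite{MS}). The genus of a curve is a basic instance. For a non-degenerate complete intersection curve in $(\C^*)^n$, Khovanskii \cite{Kho} expressed it as an alternating sum of numbers of interior lattice points. For a smooth connected tropical intersection curve, Vigeland \cite{Vig} computed the number of independent cycles when the Newton polytopes are dilated standard simplices. Steffens and Theobald \cite{ST} extended his formula to arbitrary Newton polytopes by means of mixed volumes, and they showed that the result always equals Khovanskii's sum. For $n=2$ this equality is Pick's theorem.

This paper is concerned with the proof of the equality. The original argument uses McMullen's theory of valuations. The shortest one we know of comes from the treatment of mixed Ehrhart polynomials by Haase, Juhnke-Kubitzke, Sanyal and Theobald \cite[Section~2]{HJST}. It needs the Bernstein--McMullen theorem on the multivariate Ehrhart polynomial, the formulas for the two leading Ehrhart coefficients and, in order to pass to interior points, Ehrhart--Macdonald reciprocity.

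We prove the equality (Theorem~\ref{thm:main}) for all full-dimensional lattice polytopes without any of these results, and without assuming Pick's theorem. There are two steps. First, Euler's relation turns Khovanskii's sum into a sum over the cells of the tropical curve (Lemma~\ref{lem:global}). Second, an edge contributes its multiplicity, and the contribution of a vertex is found by completing a triangle to a parallelogram (Lemma~\ref{lem:local}). The only fact about lattice points that we import is that a half-open lattice parallelepiped contains as many of them as its volume. We also show that the tropical genus need not be the number of cycles if only the hypersurfaces, and not the curve, are assumed to be smooth (Example~\ref{ex:smooth}).

Several ingredients have precedents. The local contributions are discrete mixed volumes in the sense of Bihan \cite{Bih}. He and Jochemko and Sanyal \cite{JS} studied these numbers through mixed subdivisions in order to prove non-negativity and monotonicity. The two elementary properties of them that we need, and reprove, are in \cite[Remark~2.2 and Proposition~2.9]{HJST}. Lemma~\ref{lem:global} applies the classical inclusion-exclusion formula for the interior of a subdivided polytope to all partial Minkowski sums at once. It may be viewed as an elementary analogue of the signed sums over tropical varieties of Katz and Stapledon \cite{KS}. Doubling a triangle is familiar from proofs of Pick's theorem. Our contribution is the observation that these ideas together yield the genus theorem directly.

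Section~\ref{sec:prelim} fixes notation and lists the standard facts we use. Section~\ref{sec:curves} describes tropical intersection curves and rederives the counts of vertices and rays from \cite{ST}. The theorem is stated and proved in Section~\ref{sec:genus}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n\ge2$ and $P_1,\dots,P_{n-1}\subset\R^n$ are $n$-dimensional lattice polytopes with Minkowski sum $P$. For $J\subset[n-1]=\{1,\dots,n-1\}$ we put $P_J=\sum_{j\in J}P_j$, so that $P_\emptyset=\{0\}$. Other sums over $J$ are abbreviated in the same way.

\subsection{Tropical hypersurfaces and duality}
We refer to \cite[Sections~3.1 and~4.6]{MS} for the following material. A \emph{tropical polynomial} is a function
\[
f(w)=\max_{\alpha}\,\bigl(c_\alpha+\langle\alpha,w\rangle\bigr)
\]
on $\R^n$ with finitely many exponents $\alpha\in\Z^n$ and real coefficients $c_\alpha$. The convex hull of all exponents is its \emph{Newton polytope}. Let $F_f(w)$ be the convex hull of the exponents that attain the maximum at $w$. The polytopes $F_f(w)$ are the cells of a subdivision of the Newton polytope, and the \emph{tropical hypersurface} of $f$ is $X(f)=\{w:\dim F_f(w)\ge1\}$. We have
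\begin{equation}\label{eq:min}
p\in F_f(w)\quad\Longleftrightarrow\quad w\text{ minimizes the function }f-\langle p,\cdot\rangle .
\end{equation}
Indeed, if $p\in F_f(w)$ then $f(w+y)\ge f(w)+\langle p,y\rangle$ for all $y$. Otherwise a hyperplane separating $p$ from $F_f(w)$ gives a direction of decrease.

Now let $g_1,\dots,g_{n-1}$ be tropical polynomials with Newton polytopes $P_1,\dots,P_{n-1}$. The sum $g_1+\dots+g_{n-1}$ determines a polyhedral decomposition $\Sigma$ of the whole of $\R^n$, whose cells we take to be relatively open. On a cell $A$ each $F_{g_i}(w)$ is a fixed polytope $F_i(A)$, and $F_{g_J}(w)=F_J(A)$. The \emph{dual cells}
\[
C(A)=F_1(A)+\dots+F_{n-1}(A)
\]
form a subdivision of $P$. The bijection $A\mapsto C(A)$ reverses face relations, we have $\dim A+\dim C(A)=n$, and $A$ is unbounded exactly when $C(A)\subset\partial P$. The intersection
\[
\I=X(g_1)\cap\dots\cap X(g_{n-1})
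\]
consists of the cells $A$ for which no $F_i(A)$ is a point. It is \emph{transversal} if $\dim C(A)=\sum_i\dim F_i(A)$ for all $A\in\Sigma$, that is, if the subdivision of $P$ is \emph{mixed}.

\subsection{Mixed volumes}
The symmetric multilinear function $\MV_n(K_1,\dots,K_n)$ is the coefficient of $\lambda_1\cdots\lambda_n$ in $\vol_n(\sum_i\lambda_iK_i)$. A prime, as in $\vol'_r$ or $\MV'_r$, means that volume in a rational subspace is normalized by the lattice of all integer vectors in that subspace. Given a mixed subdivision of an $n$-dimensional sum $K_1+\dots+K_k$ of polytopes and $d_1+\dots+d_k=n$, the mixed volume with $d_i$ copies of $K_i$ is
\begin{equation}\label{eq:mv}
\MV_n(K_1,d_1;\dots;K_k,d_k)=d_1!\cdots d_k!\sum_C\vol_n(C),
\end{equation}
where $C=F_1+\dots+F_k$ runs over the cells with $\dim F_i=d_i$ for all $i$ (see \cite{HS}). The reason is that scaling each $K_i$ by $\lambda_i>0$ multiplies the volume of such a cell by $\prod_i\lambda_i^{d_i}$.

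\subsection{Lattice points and Euler's relation}
We write $B(S)$ for the number of lattice points in a bounded set $S\subset\R^n$, and $B^+(S)$ for the number in its interior. If $u_1,\dots,u_r\in\Z^n$ are linearly independent and $\Pi=\sum_i(0,1]u_i$, then
\begin{equation}\label{eq:box}
B(\Pi)=\vol'_r(\Pi),
\end{equation}
because both sides are the index of $\sum_i\Z u_i$ in $\Z^n\cap\sum_i\R u_i$.

Suppose that a non-empty closed convex polyhedron $Q\subset\R^n$ is partitioned into finitely many relatively open polyhedra $A$. \emph{Euler's relation} (see, e.g., \cite[Chapter~3]{BS}) states that
\begin{equation}\label{eq:euler}
\sum_A(-1)^{\dim A}=
\begin{cases}
1&\text{if $Q$ is bounded,}\\
0&\text{if $Q$ is unbounded and contains no line,}\\
(-1)^n&\text{if $Q=\R^n$.}
\end{cases}
\end{equation}

\section{The vertices and edges of a tropical intersection curve}\label{sec:curves}

\subsection{Transversal intersections}\label{sec:trans}
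A transversal intersection $\I$ is a graph. The dual cell of an edge $e$ is a sum of $n-1$ segments in independent directions. It lies in two $n$-dimensional cells if $e$ is bounded and in one otherwise. Thus $e$ either joins two vertices or is a \emph{ray} with one vertex. The dual cell of a vertex $v$ is a direct sum of a polygon and $n-2$ segments, and the edges at $v$ are obtained by replacing the polygon with one of its sides. The \emph{multiplicities} are
\[
m_v=2\vol_n(C(v))\qquad\text{and}\qquad m_e=\vol'_{n-1}(C(e)).
\]

For any $P_1,\dots,P_{n-1}$ the $g_i$ can be chosen so that $\I$ is transversal and $3$-valent. It suffices to take all their coefficients linearly independent over $\Q$. To see this, fix $w$ and choose for each $i$ an exponent $\alpha_i$ of $g_i$ that attains the maximum at $w$. Every other such exponent $\alpha$ satisfies $\langle\alpha-\alpha_i,w\rangle=c_{i,\alpha_i}-c_{i,\alpha}$. A linear dependence among all these integer vectors $\alpha-\alpha_i$ would give a rational dependence among the coefficients. Hence the $F_{g_i}(w)$ are simplices and their sum is direct.

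\subsection{The number of vertices and rays}
Let $K^u$ denote the face of a polytope $K$ on which $\langle u,\cdot\rangle$ is maximal. Sums over $u$ always run over the outer unit normals of the facets of $P$.

\begin{prop}[see {\cite[Section~3]{ST}}]\label{prop:count}
If $\I$ is transversal, then
\[
\sum_v m_v=\MV_n(P_1,\dots,P_{n-1},P),\qquad
\sum_{e\textup{ ray}}m_e=\sum_u\MV'_{n-1}(P_1^u,\dots,P_{n-1}^u).
\]
\end{prop}
\begin{proof}
By \eqref{eq:mv}, the vertices $v$ for which $F_j(v)$ is the polygon have total multiplicity $\MV_n(P_1,\dots,P_{n-1},P_j)$. Summing over $j$ gives the first formula. The dual cells in a facet $P^u$ form a mixed subdivision of $P_1^u+\dots+P_{n-1}^u$, and those that are sums of $n-1$ segments are the ones dual to rays of $\I$. So \eqref{eq:mv}, applied in each facet, gives the second formula.
\end{proof}

\section{Lattice points and the genus}\label{sec:genus}

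\subsection{The tropical genus}\label{sec:tropgenus}
The \emph{tropical genus} $g=g(P_1,\dots,P_{n-1})$ of \cite{ST} is the number given by
\begin{equation}\label{eq:g}
2g-2=\MV_n(P_1,\dots,P_{n-1},P)-\sum_u\MV'_{n-1}(P_1^u,\dots,P_{n-1}^u).
\end{equation}
By Proposition~\ref{prop:count}, every transversal $\I$ satisfies
\begin{equation}\label{eq:gcurve}
2g-2=\sum_v m_v-\sum_{e\text{ ray}}m_e .
\end{equation}

The name is justified by an argument of Vigeland \cite{Vig}. Following him, call $\I$ \emph{smooth} if $m_v=1$ for all $v$. Each triangle in a lattice triangulation of the polygon at $v$ adds a positive integer to $m_v$, namely the absolute value of a determinant. So in the smooth case the polygon is a triangle, and any two of its sides together with the $n-2$ segments give a basis of $\Z^n$. Hence $\I$ is $3$-valent and all $m_e=1$. If there are $V$ vertices, $E$ bounded edges and $R$ rays, then $3V=2E+R$, and \eqref{eq:gcurve} becomes $g=E-V+1$. For connected $\I$ this is the first Betti number.

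\subsection{The toric genus}
The \emph{toric genus} is
\[
\bar g=\bar g(P_1,\dots,P_{n-1})=\sum_{\emptyset\ne J\subset[n-1]}(-1)^{n-1-|J|}B^+(P_J).
\]
By \cite{Kho}, it is the geometric genus of the curve in $(\C^*)^n$ defined by a non-degenerate system with these Newton polytopes. The following is \cite[Theorem~4.6 and equation~(4.3)]{ST}.

\begin{theorem}[Steffens and Theobald]\label{thm:main}
For all $n$-dimensional lattice polytopes $P_1,\dots,P_{n-1}$ in $\R^n$ we have
\[
\bar g(P_1,\dots,P_{n-1})=g(P_1,\dots,P_{n-1}).
\]
In particular, every smooth connected transversal intersection curve with these Newton polytopes has first Betti number $\bar g(P_1,\dots,P_{n-1})$.
\end{theorem}

\subsection{The proof of Theorem \ref{thm:main}}
To each cell $A\in\Sigma$ we attach the number
\[
D(A)=\sum_{J\subset[n-1]}(-1)^{n-1-|J|}B(F_J(A)).
\]

\begin{lemma}\label{lem:global}
We have $\displaystyle\bar g-1=\sum_{A\subset\I}(-1)^{\dim A}D(A)$.
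\end{lemma}
\begin{proof}
Fix $J\neq\emptyset$ and $p\in P_J$, and let $Q$ be the union of the cells $A$ with $p\in F_J(A)$. It is non-empty because the $F_J(A)$ cover $P_J$. By \eqref{eq:min}, $Q$ is the set where $g_J-\langle p,\cdot\rangle$ takes its minimum $\mu$. In terms of the exponents and coefficients of $g_J$,
\[
Q=\{w:\ c_\alpha+\langle\alpha-p,w\rangle\le\mu\ \text{ for all }\alpha\}.
\]
This polyhedron has recession cone $\{y:\langle x-p,y\rangle\le0\text{ for all }x\in P_J\}$. So it contains no line, since $\dim P_J=n$, and it is bounded exactly when $p$ is an interior point of $P_J$. Summing \eqref{eq:euler} over $p\in P_J\cap\Z^n$ gives
\begin{equation}\label{eq:interior}
\sum_{A\in\Sigma}(-1)^{\dim A}B(F_J(A))=B^+(P_J).
\end{equation}
For $J=\emptyset$ the left side is $(-1)^n$, again by \eqref{eq:euler}. We multiply by $(-1)^{n-1-|J|}$ and sum over all $J$ to obtain
\[
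\sum_{A\in\Sigma}(-1)^{\dim A}D(A)=\bar g-1 .
\]
If $A\not\subset\I$, then some $F_i(A)$ is a lattice point. For $J\not\ni i$ the terms of $D(A)$ indexed by $J$ and $J\cup\{i\}$ then cancel, so $D(A)=0$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\I$ be transversal and $3$-valent. Then its edges $e$ and vertices $v$ satisfy
\[
D(e)=m_e\qquad\text{and}\qquad 2D(v)=m_v+\sum_{e\textup{ at }v}m_e .
\]
\end{lemma}
\begin{proof}
Let $A$ be a cell of $\I$. Lattice translations of the $F_i=F_i(A)$ change neither $D(A)$ nor the multiplicities, so we may assume that $0$ is a vertex of each $F_i$. By transversality, a point of $C(A)$ has a unique expression $\sum_i x_i$ with $x_i\in F_i$, and it lies in $F_J$ exactly when $x_i=0$ for all $i\notin J$. Inclusion-exclusion therefore gives
\[
D(A)=B\Bigl(\sum_i\bigl(F_i\setminus\{0\}\bigr)\Bigr).
\]
For an edge $e$ this is $m_e$ by \eqref{eq:box}.

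For a vertex $v$, say $F_1=T=\conv\{0,a,b\}$ and $F_i=[0,1]u_i$ for $i\ge2$. For bounded sets $S\subset\R a+\R b$ put
\[
\nu(S)=B\Bigl(S+\sum_{i\ge2}(0,1]u_i\Bigr).
\]
This counts the lattice points of $S+\sum_i\R u_i$ modulo $\sum_i\Z u_i$. Hence $\nu$ is invariant under $S\mapsto z\pm S$ for $z\in\Z a+\Z b$. It is additive on disjoint unions because $a,b,u_2,\dots,u_{n-1}$ are independent. Let $\nu_0$ be its value on any one corner of $T$, $\nu_1$ its value on the union of the three open sides, and $\nu_2$ its value on the open triangle.

The half-open parallelogram $(0,1]a+(0,1]b$ consists of the open triangle, its image under $x\mapsto a+b-x$, one translate of each open side, and the point $a+b$. By \eqref{eq:box}, the value of $\nu$ on this parallelogram is $m_v$, and its value on a half-open side of $T$ is the multiplicity of the corresponding edge. Thus
\begin{align*}
m_v&=2\nu_2+\nu_1+\nu_0,\\
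\textstyle\sum_{e\text{ at }v}m_e&=\nu_1+3\nu_0,\\
D(v)=\nu(T\setminus\{0\})&=\nu_2+\nu_1+2\nu_0 .
\end{align*}
The first two lines add up to twice the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\I$ transversal and $3$-valent as in Section~\ref{sec:trans}. A bounded edge has two vertices and a ray has one, so the two lemmas give
\[
2\bar g-2=\sum_v\Bigl(m_v+\sum_{e\text{ at }v}m_e\Bigr)-2\sum_e m_e=\sum_v m_v-\sum_{e\text{ ray}}m_e .
\]
By \eqref{eq:gcurve} this is $2g-2$. The statement on smooth curves now follows from Section~\ref{sec:tropgenus}.
\end{proof}

\subsection{A variant and an example}
The same argument computes the mixed Ehrhart polynomial, from which Steffens and Theobald deduced the theorem.

\begin{remark}
Repeat the proof of Lemma~\ref{lem:global} with the bounded cells of $\Sigma$ only. The closure of an unbounded cell contains no line, so it deformation retracts onto its relative boundary. Retracting in order of decreasing dimension shows that the bounded cells in $Q$, or in $\R^n$, form a contractible complex. Their alternating count is thus $1$, and the right side of \eqref{eq:interior} becomes $B(P_J)$ for every $J$, including $J=\emptyset$. Lemma~\ref{lem:local} then yields
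\[
\sum_{J\subset[n-1]}(-1)^{n-1-|J|}B(P_J)=\frac12\sum_v m_v+\frac12\sum_{e\text{ ray}}m_e .
\]
By Proposition~\ref{prop:count}, this identity for the dilates $tP_1,\dots,tP_{n-1}$ is \cite[Theorem~4.11]{ST}.
\end{remark}

In the preprint version of \cite{ST}, Theorem~4.2 identifies the number \eqref{eq:g} with the first Betti number of a connected $\I$ as soon as each hypersurface $X(g_i)$ is smooth, that is, dual to a unimodular triangulation. This assumption does not force $m_v=1$, and it cannot replace the smoothness of the curve required in \cite{Vig}. The identity $\bar g=g$ is not affected.

\begin{example}\label{ex:smooth}
Let $\phi(x,y)$ and $\psi(x,y)$ be tropical polynomials with generic coefficients and with exponents $(0,0),(1,0),(0,1)$ and $(2,2),(3,2),(2,3)$, respectively. Put $g_1=\max(\phi,z)$ and $g_2=\max(\psi,z)$. Then $P_1$ and $P_2$ are unimodular tetrahedra, so both hypersurfaces are smooth, and $\I$ is transversal. The polytope $P_1+P_2$ lies between the heights $0$ and $2$. Its slice at height $1$ is the pentagon with vertices $(0,0),(1,0),(3,2),(2,3),(0,1)$, whose interior lattice points are $(1,1)$ and $(2,2)$. Hence $g=\bar g=2$.

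A point lies on $X(g_1)$ exactly when $z=\phi(x,y)$, or $z<\phi(x,y)$ and $(x,y)\in X(\phi)$. The same holds for $g_2$ and $\psi$. So $\I$ is the graph of $\min(\phi,\psi)$ over the plane curve $X(\max(\phi,\psi))$, with a vertical ray attached over the point $X(\phi)\cap X(\psi)$. This plane curve is connected and has the pentagon as its Newton polygon. Only one of its six exponents is an interior point of the pentagon, so it encloses at most one bounded region. Thus $\I$ is connected and its first Betti number is at most $1$.
\end{example}

\end{document}
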